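# Commuting differential operators with polynomial coefficients and Brill–Noether general spectral curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $g\ge3$ we construct rank two commutative subalgebras of the first Weyl algebra whose spectral curves are smooth and Brill–Noether general of genus $g$, with $g+1$ moduli. In rank six we obtain $\min(3g-3,g+8)$ moduli. In particular, a general curve of genus $3$, $4$ or $5$ is the spectral curve of commuting operators with polynomial coefficients. We also prove a conjecture of Davletshina and Mironov.

## 1. Introduction

Let $A_1=\mathbb C[x][\partial]$. The *rank* of a commutative subalgebra $A\subset A_1$ is the greatest common divisor of the orders of its elements. Its *spectral curve* is $\operatorname{Spec}A$, completed by one smooth point.

The *number of moduli* of a family of smooth curves is the dimension of its image in $\mathcal M_g$. We call a smooth curve *Brill–Noether general* if it has no $g^r_d$ with $(r+1)(d-r)<rg$. Such a curve has the maximal gonality $\lfloor (g+3)/2\rfloor$.

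### Known results

In rank one the spectral curve is rational [ML]. Dixmier [D] found examples of genus one. Mironov [M] proved that
$$(\partial^2+\alpha_3x^3+\alpha_2x^2+\alpha_1x+\alpha_0)^2+g(g+1)\alpha_3x$$
commutes with an operator of order $4g+2$. This gives hyperelliptic curves of every genus, with at most two moduli. Mokhov [Mo] obtained every rank $\ge2$, and Oganesyan [O] found more rank two families. These curves are again hyperelliptic, and their number of moduli is bounded independently of $g$.

Every curve of genus one (Mironov–Zheglov [MZ]) and a general curve of genus two (Davletshina–Mironov [DM]) occurs, with infinitely many $\operatorname{Aut}A_1$-orbits. Recently Ivlev [I] constructed rank two operators with trigonal spectral curves of genus $3$. He notes that all earlier examples of rank greater than one were hyperelliptic.

### New results

**Theorem A.** *Let $g\ge3$, $\alpha\in\mathbb C$ and $H=\partial^2+x^3+\alpha x$. For every polynomial $F$ of degree $g+1$ there is a polynomial $\Phi$ of degree at most $g-3$, given in §5, such that*
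$$L=F(H)+F''(H)\,x+\Phi(H)$$
*lies in a rank two commutative subalgebra of $A_1$ with a basis $1,P_{g+1},P_{g+2},\dots$, where $P_k$ is monic of order $2k$.*

*For every $\alpha$ and general $F$, this subalgebra is maximal commutative, and its spectral curve is smooth and Brill–Noether general of genus $g$. As $\alpha$ and $F$ vary, these curves have $g+1$ moduli.*

For example, if $F$ is a general quartic polynomial, the spectral curve of the centralizer of $F(H)+F''(H)x$ is a smooth plane quartic.

**Theorem B.** *For every $g\ge3$ there is a family of rank six commutative subalgebras of $A_1$, parametrized by $\mathbb C^{g+8}$, with the following properties.*

1. *The general member is maximal commutative, and its spectral curve is smooth and Brill–Noether general of genus $g$.*
2. *These curves have $\min(3g-3,\,g+8)$ moduli. In particular, a general curve of genus $3$, $4$ or $5$ occurs.*
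3. *For a general pointed curve $(C,p)$ of genus $3$ or $4$, the members isomorphic to $\mathcal O(C\setminus p)$ lie in uncountably many $\operatorname{Aut}A_1$-orbits.*

**Theorem C.** *Let $H=p\partial^2+q\partial+r\in A_1$ with $p\neq0$ and $\deg p\le2$. Suppose that $\Delta=q^2-4pr+2(pq'-p'q)$ has degree at most $3$, and let $4\mu$ be its coefficient of $x^3$. Then for every $g\ge1$, the operator $H^2-g(g+1)\mu x$ commutes with an element of $A_1$ of order $4g+2$.*

The case $p=1$, $q=0$ is Mironov's commutativity theorem. The case $p=\alpha_1x^2+1$ with $q,r$ linear was conjectured in [DM] and checked there for $g\le3$.

We do not decide whether a general curve of genus $\ge6$ occurs.

### Method and credits

We realize $A_1$ so that $H$ becomes $d/dt$ and $-x$ becomes a noncommutative Weierstrass function of $t$. Mironov's operator then becomes a Lamé operator. Our commutative algebras are stabilizers of points of the Sato Grassmannian.

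The construction was suggested by elliptic solitons [K, TV] and by the Du Val curves of [ABFS]. The ambient algebras are akin to those of [EG]. We use Adler's trace [A] and the cuspidal degeneration of Eisenbud and Harris [EH]. The algebras of §6 quantize the $E_8$ singularity, as in [CBH], and their description by a sheaf follows the idea of [E].

## 2. A noncommutative Weierstrass function

Let $R$ be a commutative $\mathbb C$-algebra. Put $H=d/dt$ and $\theta=tH$. Let $\mathcal D$ be the ring of series
$$\sum_{k\le N}t^{-k}q_k(\theta),\qquad q_k\in R[\theta].$$
It acts on $R((t))$. Its component of *degree* $k$ is $\mathcal D^k=t^{-k}R[\theta]$, with basis $t^{j-k}H^j$, $j\ge0$. Thus $\deg H=1$ and $\deg t=-1$. The *leading term* of a series is its component of highest degree.

Write $\dot Q=[H,Q]$ and $P\circ Q=PQ+QP$. The centralizer of $H$ is $R[H]$. Define
$$\operatorname{res}\sum_i t^if_i(H)=f_{-1}(H).$$
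This map is right $R[H]$-linear, and $\operatorname{res}\dot Q=0$. The anti-involution given by $t^*=-t$, $H^*=H$ satisfies $\operatorname{res}Q^*=-\operatorname{res}Q$.

Given $X\in\mathcal D$ and a polynomial $f$, define $f^{[m]}$ by $f(H+sX)=\sum_m s^mf^{[m]}$. Since $H+sX$ commutes with $f(H+sX)$, we have $[H,f^{[m+1]}]=[f^{[m]},X]$. For polynomials $a,c$ put
$$E=\ddot X-6X^2-a(H),\qquad I=[\dot X,X]-a^{[1]},$$
$$J=\dot X^2-4X^3-a(H)\circ X-2a^{[2]}-2c^{[1]}.$$
The Leibniz rule gives
$$\dot I=[E,X],\qquad \dot J=\dot X\circ E+2[I-c(H),X].\tag{1}$$

Suppose that $X\in t^{-2}+\mathcal D_{\le1}$ solves $E=0$. By (1), $I=c(H)$ for a polynomial $c$ of degree at most $4$. With this $c$, we have $J=b(H)$ for a polynomial $b$ of degree at most $5$. We call $b$ the *energy* of $X$.

**Proposition 1.** *Let $a,b\in R[z]$ with $\deg a\le3$ and $\deg b\le5$. There is a unique $X=X_{a,b}\in t^{-2}+\mathcal D_{\le1}$ with $\ddot X=6X^2+a(H)$ and energy $b$.*

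*Proof.* Consider the map $\Lambda:\mathcal D^k\to\mathcal D^{k+2}$, $\Lambda Q=\ddot Q-6t^{-2}\circ Q$, for $k\le1$. It is triangular:
$$\Lambda(t^iH^j)=(i-4)(i+3)t^{i-2}H^j+\text{lower powers of }H.$$
Here $i=j-k\ge-1$. So $\Lambda$ is bijective for $k<-4$. For $-4\le k\le1$, its kernel is spanned by an element
$$n_k=t^4H^{k+4}+\text{lower powers of }H,$$
and $Rt^2H^{k+4}$ is a complement to its image.

Start with $X=t^{-2}$ and add components of degree $k=1,0,-1,\dots$. Suppose that $\deg E\le k+2$. If $k<-4$, we can remove the component of $E$ of degree $k+2$. Otherwise we can make it equal to $\eta t^2H^j$, where $j=k+4$ and $\eta\in R$. We claim that $\eta=0$.

By (1), $\operatorname{res}[E,X]=0$. If $j>0$, the coefficient of $H^{j-1}$ in this residue is $-2j\eta$, so $\eta=0$. If $j=0$, then $\deg[E,X]\le-1$. Hence $I\in c(H)+\mathcal D_{\le-2}$ for some polynomial $c$. With this $c$, (1) gives $\dot J\in-4\eta t^{-1}+\mathcal D_{\le0}$, and taking residues gives $\eta=0$.

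Thus solutions exist, and an arbitrary multiple of $n_k$ may be added at each of the six steps $k=1,\dots,-4$.

Suppose two solutions first differ in degree $k$. Then $-4\le k\le1$, and their difference has leading term $\nu n_k$ with $\nu\in R$. Their polynomials $c$ differ in degree at most $k+3$, and their elements $J$ differ in degree at most $k+4$. In the latter difference, the coefficient of $t^0H^{k+4}$ receives $-16\nu$ from $\dot X^2$ and $-12\nu$ from $-4X^3$. The only other contribution in degree $k+4$ comes from $c^{[1]}$, and it contains only negative powers of $t$. So the energies differ by
$$-28\nu z^{k+4}+\text{lower terms}.$$
The six free constants therefore correspond bijectively to the six coefficients of $b$. ∎

Uniqueness has the following consequences.

* $X$ is compatible with base change, so its coefficients are polynomials in those of $a,b$.
* $X^*=X$. Hence $\operatorname{res}X=0$.
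* If $a,b$ are constant, then $X=\wp(t)$, with $g_2=-2a$ and $g_3=-b$.
* The automorphism $t\mapsto st$, $H\mapsto(H-d)/s$ of $\mathcal D$ sends $X_{a,b}$ to $s^{-2}X_{\tilde a,\tilde b}$, where
$$\tilde a(z)=s^4a\Big(\frac{z-d}s\Big),\qquad \tilde b(z)=s^6b\Big(\frac{z-d}s\Big).\tag{2}$$

In particular, give the coefficients $a_j$ and $b_j$ of $z^j$ the weights $4-j$ and $6-j$. Then the component of $X$ of degree $k$ is homogeneous of weight $2-k$ in these coefficients.

Let $B=B_{a,b}$ be the $R$-algebra generated by $H$ and $X$. Put $e_{2i}=X^i$ and $e_{2i+3}=-\frac12X^i\dot X$ for $i\ge0$. Then $e_i$ has leading term $t^{-i}$. Write $B_0=B_{0,0}$. This algebra is graded, and
$$B_0^k=RH^k\oplus t^{-k}R[\theta]_{\le k-2}\qquad(k\ge0).$$

**Lemma 2.** *The elements $e_iH^j$ ($i,j\ge0$, $i\neq1$) form a basis of $B$, and $\operatorname{gr}B=B_0$. Moreover $\operatorname{res}B=0$.*

*Proof.* Give the letters $H,X,\dot X$ weights $1,2,3$. Modulo words of lower weight, our relations read
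$$[H,X]=\dot X,\qquad [H,\dot X]=6X^2,\qquad[\dot X,X]=0,\qquad\dot X^2=4X^3.$$
So the $e_iH^j$ span $B$, by induction on weight. Their leading terms are independent. This proves the first assertion.

For $i\ge2$ we have $\dot e_i=-ie_{i+1}+$ terms of lower degree. Hence $B=[H,B]+R[H]+XR[H]$, and $\operatorname{res}$ vanishes on each summand. ∎

## 3. Commutative subalgebras

Fix $g\ge1$ and a monic $\tau\in R[z]$ of degree $g$. Let $w=t\cdot\tau(H)(t^{-1})$, where $\tau(H)$ is applied to the function $t^{-1}$. Put
$$W=Rw\oplus tR[[t]],\qquad A=A_{a,b,\tau}=\{P\in B:\ PW\subset W\}.$$

The automorphism in (2) is induced by $f(t)\mapsto e^{dt}f(st)$. It carries $A_{a,b,\tau}$ to $A_{\tilde a,\tilde b,\tilde\tau}$, where $\tilde\tau(z)=s^g\tau((z-d)/s)$. We call this the *affine action* on the parameters.

**Theorem 3.** *The algebra $A$ is commutative. It has an $R$-basis $1,P_{g+1},P_{g+2},\dots$, where $P_k$ has degree $k$ and its coefficient of $H^k$ is $1$.*

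We first identify the obstructions to constructing $P_k$ term by term, and then show that they vanish.

Let $\Psi\supset\mathcal D$ be the ring of series $\sum_{k\le N}t^{-k}r_k(\theta)$ with $r_k\in R((\theta^{-1}))$, where $r(\theta)t=t\,r(\theta+1)$. Let $\operatorname{Tr}$ be the coefficient of $\theta^{-1}$ in $r_0$. This coefficient is invariant under shifts of $\theta$, so $\operatorname{Tr}(PQ)=\operatorname{Tr}(QP)$.

Write $w=(-1)^gg!\,t^{-g}G$ with $G\in1+tR[t]$. Then $G^{-1}W=\prod_{s\in S}Rt^s$, where $S=\{-g,1,2,3,\dots\}$. Let $\mathcal E\subset\mathcal D$ be the stabilizer of $G^{-1}W$. A series lies in $\mathcal E$ if and only if all its components do. An element $t^{-j}q(\theta)$ lies in $\mathcal E$ if and only if $q$ vanishes on
$$Z_j=S\setminus(S+j)=\begin{cases}\{-g,1,\dots,j\}\setminus\{j-g\},&j>g,\\ \{-g,1,\dots,j\},&1\le j\le g,\\ \{-g\},&-g\le j\le-1,\\ \emptyset,&\text{otherwise.}\end{cases}$$

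Put $K=t^{-1}(\theta+g)(\theta-1)/(\theta+g-1)\in\Psi$. For all $j\in\mathbb Z$,
$$K^j=t^{-j}p_j(\theta),\qquad p_j=\frac{\theta+g}{\theta+g-j}\cdot\frac{\Gamma(\theta)}{\Gamma(\theta-j)}.$$
The finite poles of the rational function $1/p_j$ are simple, and they are exactly the points of $Z_j$. Define $\rho_j:\mathcal D^j\to R$ by
$$\rho_j(t^{-j}q)=\operatorname{Tr}(K^{-j}t^{-j}q)=\sum_{s\in Z_j}\operatorname{Res}_{\theta=s}\frac q{p_j}.$$

**Lemma 4.** *We have $\ker\rho_j=\mathcal E^j+B_0^j$. The intersection $\mathcal E^j\cap B_0^j$ is $RK^j$ if $j=0$ or $j>g$, and is zero otherwise.*

*Proof.* Everything is defined over $\mathbb C$, so we may take $R=\mathbb C$. Clearly $\rho_j$ kills $\mathcal E^j$. For $j\ge1$ we have $H^j=t^{-j}\theta(\theta-1)\cdots(\theta-j+1)$ and
$$\frac{\theta(\theta-1)\cdots(\theta-j+1)}{p_j}=\frac{\theta(\theta+g-j)}{(\theta+g)(\theta-j)}=1+O(\theta^{-2}).$$
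So $\rho_j$ kills $B_0^j$. For $j>g$ the function $p_j$ is a polynomial, and the same formula shows that $K^j\in B_0^j$.

The case $Z_j=\emptyset$ is trivial. Otherwise $\rho_j\ne0$. Evaluation identifies $\mathcal D^j/\mathcal E^j$ with $\mathbb C^{Z_j}$, and we must show that the image of $B_0^j$ has codimension one.

For $j<0$ this is clear. For $j\ge1$, the space $B_0^j$ has dimension $j$ and consists of elements $t^{-j}q$ with $\deg q\le j$. If $j\le g$, it injects into $\mathbb C^{Z_j}=\mathbb C^{j+1}$. If $j>g$, it maps to $\mathbb C^{Z_j}=\mathbb C^j$ with kernel $\mathbb CK^j$. ∎

**Lemma 5.** *Let $P,Q$ have leading terms $K^k,K^l$ with $k,l>g$. Suppose that both lie in $B$, or both lie in $\mathcal E$. Then $\operatorname{Tr}(P^iQ^{j})=0$ for all $i,j\in\mathbb Z$.*

*Proof.* The series $\sum_{n\le N}K^nf_n(\theta)$ with polynomial $f_n$ form a ring on which $\operatorname{Tr}$ vanishes. This ring contains $\mathcal E$, and its elements with leading term $K^n$ are invertible in it. This proves the second case.

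For the first case, give each $\Psi_{\le N}$ the topology of componentwise $\theta^{-1}$-adic convergence. Multiplication and $\operatorname{Tr}$ are continuous. Let $\hat B_N$ be the closure of the set of elements $YH^{-m}\in\Psi_{\le N}$ with $Y\in B$ and $m\ge0$. Let $\hat B=\bigcup_N\hat B_N$.

The trace of $YH^{-m}$ is the coefficient of $H^{m-1}$ in $\operatorname{res}Y$. So $\operatorname{Tr}\hat B=0$ by Lemma 2. The expansion
$$H^{-1}Y=\sum_{n\ge0}(-1)^n(\operatorname{ad}H)^n(Y)H^{-n-1}$$
converges, because $\operatorname{ad}H$ does not raise the $\theta$-degree of a component. Hence $\hat B$ is a ring.

Finally, write $P=(1-Z)H^k$. Then $Z\in\hat B_0$, and its degree zero component is $O(\theta^{-1})$. So $\sum_n Z^n$ converges and $P^{-1}\in\hat B$. Likewise $Q^{-1}\in\hat B$. ∎

*Proof of Theorem 3.* Fix $k>g$ and put $l=k+1$. Choose $P_k,P_l\in B$ with leading terms $K^k,K^l$. Suppose that for some $m\ge1$ and for $n=k,l$,
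$$G^{-1}P_nG=Q_n+\varepsilon_n+\text{terms of degree}<n-m,$$
where $Q_n\in\mathcal E$ has leading term $K^n$ and $\varepsilon_n\in\mathcal D^{n-m}$. This holds for $m=1$.

Take integers $i,j$ with $ik+jl=m$. Then $G^{-1}P_k^iP_l^jG-Q_k^iQ_l^j$ has degree at most $0$, and its degree zero component is linear in $\varepsilon_k,\varepsilon_l$. By Lemma 5 and cyclicity of the trace,
$$0=i\,\rho_{k-m}(\varepsilon_k)+j\,\rho_{l-m}(\varepsilon_l).$$
The same equation holds for $(i+l,j-k)$. The two pairs are linearly independent because $m\ne0$. Hence $\rho_{n-m}(\varepsilon_n)=0$ for $n=k,l$.

By Lemmas 4 and 2, we can subtract from $P_n$ an element of $B$ of degree at most $n-m$ so that $\varepsilon_n\in\mathcal E$. This advances the induction to $m+1$. The process ends, since $\mathcal D_{<-g}\subset\mathcal E$. We obtain $P_k\in A$ with leading term $K^k$.

The leading term of any element of $A$ lies in $\mathcal E\cap B_0$. So $1$ and the $P_k$ form a basis, and $\operatorname{gr}A=R\oplus K^{g+1}R[K]$.

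Suppose that $A$ is not commutative. Take the largest $m$ such that $[A_{\le i},A_{\le j}]\subset A_{\le i+j-m}$ for all $i,j$. The commutator then induces a nonzero alternating $R$-biderivation of $\operatorname{gr}A$. It extends to the localization $R[K^{\pm1}]$, which has no such biderivation. This is a contradiction. ∎

## 4. The spectral curves

Let $g\ge3$, and let $T=\mathbb C^{10+g}$ be the space of all $(a,b,\tau)$. Apply Theorem 3 with $R=\mathbb C[T]$. The Rees algebra $\bigoplus_k A_{\le k}$ is finitely generated, free over $R$, and compatible with base change. Its Proj is a flat projective family of integral curves over $T$.

Each fibre is $\operatorname{Spec}A_{a,b,\tau}$ together with one smooth point, at which $P_{g+1}/P_{g+2}$ is a local parameter. The gaps at this point are $1,\dots,g$, so the arithmetic genus is $g$.

### Cuspidal fibres and their deformations

Let $\tau$ have distinct roots $z_1,\dots,z_g$. Let $\chi:B_0\to\mathbb C[z]$ be the homomorphism with $\chi(H)=z$ and $\chi(t^{-i})=0$ for $i\ge2$.

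**Lemma 6.** *The map $\chi$ identifies $A_{0,0,\tau}$ with $\{f:\tau\mid f'\}$. Thus the fibre $Y_\tau$ over $(0,0,\tau)$ is a rational curve with ordinary cusps at $z_1,\dots,z_g$.*

*Proof.* Use the affine action to move $z_i$ to $0$. The highest power of $t$ in $w$ is then $t^{-1}$.

A nonzero $P\in A_{0,0,\tau}$ is a finite sum of homogeneous components. Apply $P$ to $w,t,t^2,\dots$ and compare highest powers of $t$. This shows that the component of $P$ of *lowest* degree preserves $\mathbb Ct^{-1}+t\mathbb C[t]$.

By Lemma 4 with $g=1$, the degree $k$ of this component is not $1$, and its coefficient of $H^k$ is nonzero. So $k$ is the order of vanishing of $\chi(P)$ at $0$. We record that for $k=2$ and $k=3$ the component is proportional to
$$H^2-2t^{-2}\qquad\text{and}\qquad H^3-3t^{-2}H+3t^{-3},\tag{3}$$
respectively.

Applying this to $P-\chi(P)(0)$ gives $\chi(P)'(0)=0$. Hence $\chi(A)\subset\{f:\tau\mid f'\}$. Since $\chi(P_k)$ is monic of degree $k$, the map $\chi$ is injective on $A$ and its image has codimension $g$ in $\mathbb C[z]$. So the inclusion is an equality. ∎

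Put $\zeta=\tau/\tau'(z_i)$, a coordinate at $z_i$. The cusp has coordinates $U=\zeta^2$, $V=\zeta^3$, and miniversal deformation
$$V^2=U^3+u_iU+v_i.$$

**Lemma 7.** *Consider the first order deformation $(\epsilon a,\epsilon b,\tau)$ of $Y_\tau$, where $\epsilon^2=0$. At the $i$-th cusp it has $v_i=\epsilon b(z_i)/4$. If $b=0$, it has $u_i=\epsilon a(z_i)/2$.*

*Proof.* Again take $z_i=0$. Lift $\zeta^2,\zeta^3$ to $U,V\in A_{\epsilon a,\epsilon b,\tau}$. By flatness, $V^2-U^3=\epsilon r$ with $r\in A_{0,0,\tau}$. The deformation class is given by
$$\epsilon\chi(r)\equiv v_i+u_i\zeta^2\pmod{\zeta^3}.$$

Give $\epsilon$ degree $6$ for the first assertion, and degree $4$ for the second. By homogeneity, $a_j$ and $b_j$ contribute to $X$ terms in $\epsilon\mathcal D^{j-2}$ and $\epsilon\mathcal D^{j-4}$. So $X$ is a finite sum, and its lowest component in the new grading has degree $2$. That component is $\wp(t)$, where $(g_2,g_3)=(0,-\epsilon b(0))$ in the first case and $(g_2,g_3)=(-2\epsilon a(0),0)$ in the second.

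Expand $U,V$ in the basis of Lemma 2. Multiples of $\epsilon$ in the coefficients contribute only in degree $\ge4$. So by (3), the lowest components of $U$ and $V$ are the Lamé operators
$$\bar U=H^2-2\wp,\qquad\bar V=H^3-3\wp H-\tfrac32\wp'.$$
They satisfy the classical identity $\bar V^2-\bar U^3=-\frac{g_2}4\bar U-\frac{g_3}4$. Thus $\epsilon r$ has no component of degree below $6$. Its component of degree $6$ is $\epsilon b(0)/4$ in the first case and $\epsilon a(0)\bar U/2$ in the second. Applying $\chi$ proves both assertions. ∎

### Brill–Noether generality

**Lemma 8.** *All smooth fibres over some Zariski neighbourhood of $(0,0,\tau)$ are Brill–Noether general.*

*Proof.* We follow [EH]. The relative compactified Jacobian of a flat projective family of integral curves is proper [AK], and only finitely many pairs $(r,d)$ matter. So it suffices to show that a rank one torsion-free sheaf of degree $d$ on $Y_\tau$ with $r+1$ independent sections satisfies $(r+1)(d-r)\ge rg$.

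Such a sheaf is the direct image of a line bundle of degree $d-\delta$ on the normalization of $Y_\tau$ at some $\delta$ cusps. Its sections give a $g^r_{d-\delta}$ on $\mathbb P^1$. At each of the other $g-\delta$ cusps the vanishing order $1$ is missing, so the ramification weight is at least $r$. Plücker's formula gives $(r+1)(d-\delta-r)\ge r(g-\delta)$, which implies the claim. ∎

### Counting moduli

Let $T_{m,n}\subset T$ be defined by $\deg a<m$ and $\deg b<n$.

**Proposition 9.** *Let $(m,n)=(1,2)$ or $(4,6)$. The general fibre over $T_{m,n}$ is smooth and Brill–Noether general. These fibres have at least*
$$g-3+\min(g,m+1)+\min(g,n)\tag{4}$$
*moduli. For $g\le4$, the pointed fibres over $T=T_{4,6}$ dominate $\mathcal M_{g,1}$.*

*Proof.* By Lemma 7, the direction $a=0$, $b=1$ smooths all the cusps. Lemma 8 then gives the first assertion.

We use standard deformation theory of curves with plane singularities. The Kuranishi space of $Y_\tau$ is smooth of dimension $3g-3$. It has coordinates $(y,\mathbf n)$, where $\mathbf n=(u_i,v_i)_{i\le g}$. The equisingular locus $\mathbf n=0$ is the germ of $\mathcal M_{0,g}$ recording the positions of the cusps. By openness of versality, the locus of smooth curves maps to $\mathcal M_g$ with discrete fibres.

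It therefore suffices to bound the generic rank of the classifying map
$$(\tau,\beta)\mapsto(y(\tau,\beta),\mathbf n(\tau,\beta)),\qquad \beta=(a,b).$$
As $s\to0$, the rescaled maps $(y(\tau,s\beta),s^{-1}\mathbf n(\tau,s\beta))$ converge locally uniformly to
$$\psi(\tau,\beta)=\big(y(\tau,0),\ d_\beta\mathbf n(\tau,0)\,\beta\big).$$
So it suffices to find one point where $d\psi$ has rank at least (4). Take $\beta=(z^{m-1},0)$.

Variations of $\tau$ surject onto the $g-3$ directions $y$. Variations of $\beta$ fix $y$. By Lemma 7 they give the vectors
$$(a(z_i)/2,\,0)_i\quad(\deg a<m),\qquad (*,\,b(z_i)/4)_i\quad(\deg b<n).$$

One more vector comes from moving the roots of $\tau$ by $\phi_s(z)=z/(1-sz)$. This fixes $y$, and the new cuspidal curve is identified with $Y_\tau$ by $\phi_s$. A change of the coordinate $\zeta$ with derivative $\kappa$ multiplies a first order class $(u_i,0)$ by $\kappa^4$. So along this path, $\psi$ has $v_i=0$ and
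$$2u_i=\phi_s(z_i)^{m-1}\phi_s'(z_i)^{-4}=z_i^{m-1}(1-sz_i)^{9-m}.$$
The derivative at $s=0$ is a nonzero multiple of $(z_i^m,0)_i$. Vandermonde's determinant now gives the bound (4).

For the pointed curve $(Y_\tau,\infty)$, variations of $\tau$ give all equisingular first order deformations. If $g\le4$, Lemma 7 shows that variations of $(a,b)$ give all values of $(u_i,v_i)_i$. So the map from $T$ to the pointed Kuranishi space is a submersion. This proves the last assertion. ∎

### Maximality

**Lemma 10.** *Suppose that $A=A_{a,b,\tau}$ is smooth and embedded in $A_1$ with positive rank. Give $x,\partial$ nonnegative weights, not both zero. Suppose that each $P_k$ has leading form $h^k$, where $h\in\mathbb C[x,\xi]$ has positive weight and is not a proper power. Then $A$ is maximal commutative.*

*Proof.* The centralizer $Z$ of $A$ is commutative, by Schur's theorem that the centralizer of an operator of positive order is commutative [Am]. The leading form of an element of $Z$ Poisson-commutes with $h$. By Euler's identity and unique factorization, it is a scalar multiple of a power of $h$.

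Hence $\dim Z/A\le g$. So the domain $Z$ is finite and birational over $A$. Since $A$ is normal, $Z=A$. ∎

## 5. Proof of Theorem A

Take $a=2\alpha$ and $b=4z$. Compare $X$ with $X_{2\alpha,0}=\wp(t)$ as in the proof of Proposition 1. The two solutions first differ in degree $-3$. Therefore $X-t^{-2}\in\mathcal D_{\le-2}$, and $c$ is constant. The relations become
$$[\dot X,X]=c,\qquad\dot X^2=4X^3+4\alpha X+4H.$$
Commuting the second relation with $X$ gives $c=2$.

Put $x=-X$ and $\partial=-\dot X/2$. Then $[\partial,x]=1$ and $H=\partial^2+x^3+\alpha x$. Since $A_1$ is simple,
$$B_{2\alpha,4z}\cong A_1.$$
Each $e_i$ has order at most one in $\partial$. So the elements $P_k$ of Theorem 3 are monic of order $2k$.

**The operator $L$.** Scale $F$ so that $\tau=F'$ is monic. The element $F''(H)(X-t^{-2})$ has degree at most $g-3$ and contains no negative powers of $t$. Write
$$F''(H)(X-t^{-2})=\sum_{i\ge0}t^i\Phi_i(H),\qquad\Phi:=\Phi_0.$$
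Then $\deg\Phi\le g-3$, and
$$L=L'-\sum_{i\ge1}t^i\Phi_i(H),\qquad L'=F(H)-F''(H)t^{-2}.$$
We have $L'(t)=w+F(0)t$. For $j\ge2$, the polynomial $L'(t^j)$ has constant term $F^{(j)}(0)-F^{(j)}(0)=0$. Hence $L$ maps $t\mathbb C[[t]]$ into $W$.

The leading term of $(g+1)L$ is $H^{g+1}-g(g+1)H^{g-1}t^{-2}=K^{g+1}$. So $Q=(g+1)L-P_{g+1}\in B$ has degree at most $g$. It maps $t\mathbb C[[t]]$ into $W\cap t^{1-g}\mathbb C[[t]]=t\mathbb C[[t]]$.

If $Q$ had degree $j\ge1$, its leading term would be proportional to $t^{-j}(\theta-1)\cdots(\theta-j)$. This element is not in $B_0^j$, as its coefficient of $\theta^{j-1}$ shows. So $Q$ is constant and $L\in A$.

**The curves.** Fix $\alpha$, and choose $\tau$ with distinct nonzero roots. The point $(2\alpha s^4,4s^5z,\tau)$, $s\neq0$, is equivalent under the affine action to a point with $(a,b)=(2\alpha,4z)$. By Lemma 7,
$$u_i=O(s^4),\qquad v_i=s^5z_i+O(s^8).$$
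So $4u_i^3+27v_i^2\neq0$ for small $s\ne0$, and the fibre is smooth. It is Brill–Noether general by Lemma 8. Both properties are open, so they hold for general $F$.

Maximality follows from Lemma 10, with weights $2,3$ and $h=\xi^2+x^3$.

The affine orbits of the points $(2\alpha,4z,\tau)$ are dense in $T_{1,2}$. So Proposition 9 gives at least $g+1$ moduli. There are only $g+1$ parameters $(\alpha,\tau)$, so equality holds. ∎

## 6. Proof of Theorem B

**Proposition 11.** *There is a polynomial map $\lambda\mapsto(a_\lambda,b_\lambda)$ from $\mathbb C^8$ to $\mathbb C^{10}$ with the following properties.*

* *Each $B_{a_\lambda,b_\lambda}$ embeds in $A_1$. The image of $H$ has principal symbol $x^3(x-1)^4\xi^6$, and the image of $e_i$ has order $5i$.*
* *The union of the affine orbits of the points $(a_\lambda,b_\lambda)$ is dense in $\mathbb C^{10}$.*

*Proof.* **Step 1: a sheaf of operators.** At the points $p=0,1,\infty$ of $\mathbb P^1$, use the local coordinates $y=x,\ x-1,\ 1/x$, and put $m_p=2,3,5$, respectively. Set
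$$\vartheta=y\frac d{dy},\qquad\pi_p(\vartheta)=\prod_{i=1}^{m_p}(\vartheta-\lambda_{p,i}),\qquad N_p=y^{-1}\pi_p(\vartheta).$$
We take $\lambda_{0,1}=\lambda_{1,1}=0$, which leaves eight parameters $\lambda$. Steps 1–3 work over $R=\mathbb C[\lambda]$ and commute with specialization.

Let $\mathcal B$ be the sheaf of algebras generated by $\mathcal O,\vartheta,N_p$ near each $p$, and equal to the sheaf of all differential operators elsewhere. Let $B_\lambda=\Gamma(\mathbb P^1,\mathcal B)$. Since $N_0$ and $N_1$ are regular operators, $B_\lambda$ consists of operators with polynomial coefficients.

We have $[\vartheta,N_p]=-N_p$, $yN_p=\pi_p(\vartheta)$ and $[N_p,\mathcal O]\subset\mathcal O[\vartheta]$. So near $p$, the operators $\vartheta^iN_p^k$ with $0\le i<m_p$ and $k\ge0$ span $\mathcal B$ over $\mathcal O$. Their orders are distinct, so they form a basis. Hence the symbols of order $d$ form a line bundle of degree
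$$\delta(d)=\lfloor d/2\rfloor+\lfloor d/3\rfloor+\lfloor d/5\rfloor-d\ \ge\ (d-59)/30\ >\ -2.$$
These line bundles have no $H^1$, so every global symbol lifts to $B_\lambda$. Among the global symbols are
$$h_6=x^3(x-1)^4\xi^6,\qquad h_{10}=x^5(x-1)^7\xi^{10},\qquad h_{15}=x^8(x-1)^{10}\xi^{15}.$$
There are exactly $\delta(d)+1$ monomials $h_{10}^ih_{15}^\varepsilon h_6^j$ of order $d$ with $\varepsilon\in\{0,1\}$. They are independent, because $h_{10}^3/h_6^5=x-1$. So these monomials form a basis of the symbols of $B_\lambda$.

With $\{\xi,x\}=1$, direct calculation gives
$$h_{15}^2=h_{10}^3+h_6^5,\quad\{h_6,h_{10}\}=2h_{15},\quad\{h_6,h_{15}\}=3h_{10}^2,\quad\{h_{15},h_{10}\}=5h_6^4.\tag{5}$$

**Step 2: the equation for $X$.** Lift $h_6,h_{10}$ to $H,X\in B_\lambda$. By (5), they generate $B_\lambda$, and $\ddot X-6X^2$ has order at most $19$. So $\ddot X-6X^2$ is a linear combination of $1,H,H^2,H^3,X,H\circ X,\dot X$. After adding a linear polynomial in $H$ to $X$, we get
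$$\ddot X=6X^2+\kappa\dot X+a(H),\qquad\deg a\le3.$$

We claim that $\kappa=0$. The element $I=[\dot X,X]-a^{[1]}$ satisfies $\dot I=\kappa[\dot X,X]$, and $[\dot X,X]$ has order $24$ by (5). Subtract a polynomial in $H$ from $I$ so that the remainder is zero, or has a symbol not proportional to a power of $h_6$. In the first case $\dot I=0$. In the second case $\dot I$ has order exactly $d+5$, where $d$ is the order of the remainder. There is no symbol of order $19$. So $\dot I$ cannot have order $24$, and $\kappa=0$.

**Step 3: identification with $B_{a,b}$.** Put $N=N_\infty$. At $\infty$, an element of $B_\lambda$ has an expansion
$$\sum_{k>0}N^kf_k(\vartheta)+\sum_{k\ge0}y^kf_{-k}(\vartheta),$$
where the $f_k$ are polynomials and the first sum is finite. The orders and symbols of $H$ and $X$ show that their most singular terms are $N(\vartheta-\gamma)$ and $N^2$, for some $\gamma\in R$.

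The substitution
$$\vartheta\mapsto\theta+\gamma,\qquad y\mapsto\pi_\infty(\theta+\gamma)\,t,\qquad N\mapsto t^{-1}$$
embeds the ring of such expansions in $\mathcal D$. It takes pole order in $y$ to degree. It sends $H$ into $d/dt+\mathcal D_{\le0}$ and $X$ into $t^{-2}+\mathcal D_{\le1}$.

The map $\operatorname{ad}(d/dt):\mathcal D^{k-1}\to\mathcal D^k$ is onto for $k\le0$. So conjugation by an element of $1+\mathcal D_{\le-1}$ makes the image of $H$ equal to $d/dt$. By Proposition 1, $B_\lambda\cong B_{a,b}$ for some $a,b\in R[z]$. Comparing symbols of order $30$ in $J=b(H)$ gives $b=4z^5+\cdots$.

It remains to prove density. We do this by detecting $\lambda$ through finite-dimensional modules.

**Step 4: parameters with a finite-dimensional module.** The algebra $B_\lambda$ preserves each space $y^{\lambda_{p,i}}\mathbb C[[y]]$. Suppose that
$$\lambda_{0,i}+\lambda_{1,j}+\lambda_{\infty,k}=-n,\qquad n\in\mathbb Z_{\ge0}.\tag{6}$$
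Then $x^{\lambda_{0,i}}(x-1)^{\lambda_{1,j}}\mathbb C[x]_{\le n}$ is a nonzero finite-dimensional $B_\lambda$-module.

**Step 5: a parameter with no such module.** Fix $\mu\notin\mathbb Z$. Let $\mathcal U$ be the quotient of $U(\mathfrak{sl}_2)$ by the central character of homogeneous functions of degree $\mu$ on $\mathbb C^2$. It has no nonzero finite-dimensional module.

Let $\Gamma\subset SL_2$ be the binary icosahedral group, and let $f$ be its invariant form of degree $12$. Identify $\mathbb P^1/\Gamma$ with the $x$-line so that the quotient map has ramification indices $2,3,5$ over $0,1,\infty$. The algebra $\mathcal U^\Gamma$ acts on functions $f^{\mu/12}\varphi(x)$ by rational differential operators in $x$.

These operators preserve $\mathbb C[[y^{1/2}]]$, $\mathbb C[[y^{1/3}]]$ and $y^{-\mu/60}\mathbb C[[y^{1/5}]]$ at $0,1,\infty$, respectively. So they preserve each $y^{\lambda^\circ_{p,i}}\mathbb C[[y]]$, where
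$$\lambda^\circ_{0,i}=\tfrac{i-1}2,\qquad\lambda^\circ_{1,i}=\tfrac{i-1}3,\qquad\lambda^\circ_{\infty,i}=\tfrac{i-1}5-\tfrac\mu{60}.$$
In a term $y^{-k}q(\vartheta)$ of such an operator, with $k>0$, the polynomial $q$ must vanish at the distinct points $\lambda^\circ_{p,i}+j$, $0\le j<k$. Hence the term lies in $N_p^k\mathbb C[\vartheta]$. We obtain a unital homomorphism $\mathcal U^\Gamma\to B_{\lambda^\circ}$.

The algebra $\mathcal U$ is a finite right $\mathcal U^\Gamma$-module, by Noether's theorem applied to $\operatorname{gr}\mathcal U$. It contains $\mathcal U^\Gamma$ as a direct summand. So a nonzero finite-dimensional $B_{\lambda^\circ}$-module $M$ would give a nonzero finite-dimensional $\mathcal U$-module $\mathcal U\otimes_{\mathcal U^\Gamma}M$. Thus no such $M$ exists.

**Step 6: density.** Consider the morphism $(s,d,\lambda)\mapsto(\tilde a_\lambda,\tilde b_\lambda)$ given by (2). Its source and target both have dimension $10$. Let $Z$ be an irreducible component of the fibre containing $(1,0,\lambda^\circ)$.

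On $Z$, all the algebras $B_\lambda$ are isomorphic to $B_{\lambda^\circ}$. By Steps 4 and 5, each sum in (6) omits infinitely many values on $Z$. So each sum is constant on $Z$. These sums determine $\lambda$, so $\lambda$ is constant on $Z$.

Since $b_\lambda=4z^5+\cdots$, the top two coefficients of $\tilde b_\lambda$ then determine $s$ and $d$. Hence $Z$ is a point, and the morphism is dominant. ∎

*Proof of Theorem B.* Take the algebras $A=A_{a_\lambda,b_\lambda,\tau}\subset A_1$, with $(\lambda,\tau)\in\mathbb C^{8+g}$. The element $P_k$ has principal symbol $h_6^k$, so the rank is six.

Assertions 1 and 2 follow from Propositions 9 and 11 and Lemma 10. Indeed, for $(m,n)=(4,6)$ the number (4) equals $\min(3g-3,g+8)$, and this is also an obvious upper bound.

Let $g\le4$. By Propositions 9 and 11, a general pointed curve arises from a set of parameters $(\lambda,\tau)$ of dimension $g+8-(3g-2)>0$. Assertion 3 therefore follows from the next two claims. Put $k=g+1$.

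*Each subalgebra arises from only finitely many parameters.* The subalgebra determines $P_k$ up to an additive constant. At each of $0,1,\infty$, the most singular term of $P_k$ is $y^{-l}q(\vartheta)$ with $l>0$, and $\pi_p$ divides $q$. This leaves finitely many $\lambda$. Given $\lambda$, we recover $W=\mathbb CP_k(t)+t\mathbb C[[t]]$, and hence $\tau$.

*Distinct subalgebras of the family are inequivalent.* We use a degree argument as in [DM]. By the expansion at $\infty$, every monomial $x^i\partial^j$ of $P_k$ has $j\le6k$ and $i\le j+k$. The monomial $x^{7k}\partial^{6k}$ occurs.

Let $\varphi\in\operatorname{Aut}A_1$ carry one member of the family to another. Let $d_1,d_2$ be the total degrees of $\varphi(x),\varphi(\partial)$. Comparing the least positive total degrees in the two algebras gives $(7d_1+6d_2)k=13k$. So $\varphi$ is affine.

It preserves the top form $x^{7k}\xi^{6k}$ up to a scalar. Hence $\varphi(x)=sx+d$ and $\varphi(\partial)=s^{-1}\partial+e$. The leading coefficient $x^{3k}(x-1)^{4k}$ forces $s=1$ and $d=0$. The absence of the monomial $x^{7k}\partial^{6k-1}$ forces $e=0$. So $\varphi$ is the identity. ∎

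## 7. Proof of Theorem C

If $\mu=0$, take $H^{2g+1}$. Assume $\mu\ne0$, and let $B$ be the algebra generated by $H$ and $x$. We have $\dot x=[H,x]=2p\partial+q$ and
$$[\dot x,x]=2p,\qquad\ddot x=p'\circ H+\tfrac12\Delta',\qquad\dot x^2=4pH+2p'\dot x+\Delta.$$

Filter $B$ by giving $H,x,\dot x$ weights $1,2,3$, and put $X=\mu x$. Modulo lower weight, these are the relations in the proof of Lemma 2. The monomials $x^i\dot x^\varepsilon H^j$ with $\varepsilon\in\{0,1\}$ are independent, because the operators $\dot x^\varepsilon H^j$ have distinct orders. Hence $\operatorname{gr}B\cong B_0$.

The anti-involution of $\mathbb C(x)[\partial]$ with $x^*=x$ and $\partial^*=-\partial-(q-p')/p$ fixes $H$. So it acts on $B$, and it induces $*$ on $B_0$. In the basis $t^{-i}H^{k-i}$ of $B_0^k$, it is triangular with diagonal entries $(-1)^i$. Its eigenspaces therefore satisfy
$$\dim B_0^{k,+}=\lfloor k/2\rfloor+1,\qquad\dim B_0^{k+2,-}=\lfloor(k+1)/2\rfloor,\qquad B_0^{0,-}=B_0^{1,-}=0.\tag{7}$$

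The operator $L=H^2-g(g+1)X$ is $*$-invariant. Its leading term is $L_0=t^{-2}\ell(\theta)$, where $\ell=(\theta+g)(\theta-g-1)$. An element $t^{-k}f(\theta)$ commutes with $L_0$ if and only if
$$\ell(\theta-k)f(\theta)=f(\theta-2)\ell(\theta).$$
The ratio of two nonzero solutions is a periodic rational function. So the solution space has dimension at most one.

For $k=2g+1$, a solution is $f=\prod_{i=0}^{2g}(\theta+g-2i)$. Its roots sum to $k(k-1)/2$, so $M_0=t^{-k}f$ lies in $B_0$. By uniqueness, $M_0^*=M_0$. For odd $k<2g+1$ there is no nonzero solution. Otherwise $M_0$ would be right divisible by $L_0$, whereas $f(g+1)\ne0$.

By (7), it follows that $\operatorname{ad}L_0:B_0^{k,+}\to B_0^{k+2,-}$ is onto for $0\le k\le2g$. Hence
$$\operatorname{ad}L:B^+_{\le2g}\to B^-_{\le2g+2}$$
is onto.

Lift $M_0$ to $M\in B^+$. Then $[L,M]\in B^-_{\le2g+2}$. So we can correct $M$ by an element of $B^+_{\le2g}$ to obtain $[L,M]=0$. The coefficient of $H^{2g+1}$ in $M$ is $1$, so $M$ has order $4g+2$. ∎

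## References

[A] M. Adler, *On a trace functional for formal pseudo-differential operators and the symplectic structure of the Korteweg–de Vries type equations*, Invent. Math. 50 (1979).

[AK] A. Altman, S. Kleiman, *Compactifying the Picard scheme*, Adv. Math. 35 (1980).

[Am] S. Amitsur, *Commutative linear differential operators*, Pacific J. Math. 8 (1958).

[ABFS] E. Arbarello, A. Bruno, G. Farkas, G. Saccà, *Explicit Brill–Noether–Petri general curves*, Comment. Math. Helv. 91 (2016).

[CBH] W. Crawley-Boevey, M. Holland, *Noncommutative deformations of Kleinian singularities*, Duke Math. J. 92 (1998).

[DM] V. Davletshina, A. Mironov, *On commuting ordinary differential operators with polynomial coefficients corresponding to spectral curves of genus two*, arXiv:1606.01346.

[D] J. Dixmier, *Sur les algèbres de Weyl*, Bull. Soc. Math. France 96 (1968).

[EH] D. Eisenbud, J. Harris, *Divisors on general curves and cuspidal rational curves*, Invent. Math. 74 (1983).

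[E] P. Etingof, *Cherednik and Hecke algebras of varieties with a finite group action*, arXiv:math/0406499.

[EG] P. Etingof, V. Ginzburg, *Noncommutative del Pezzo surfaces and Calabi–Yau algebras*, J. Eur. Math. Soc. 12 (2010).

[I] M. Ivlev, *On commuting differential operators of rank 2 corresponding to trigonal spectral curves of genus 3*, Funktsional. Anal. i Prilozhen., mathnet.ru/eng/faa4335.

[K] I. Krichever, *Elliptic solutions of the Kadomtsev–Petviashvili equation and integrable systems of particles*, Funct. Anal. Appl. 14 (1980).

[ML] L. Makar-Limanov, *Centralizers of rank one in the first Weyl algebra*, SIGMA 17 (2021), 052.

[M] A. Mironov, *Self-adjoint commuting differential operators and commutative subalgebras of the Weyl algebra*, arXiv:1107.3356.

[MZ] A. Mironov, A. Zheglov, *Commuting ordinary differential operators with polynomial coefficients and automorphisms of the first Weyl algebra*, arXiv:1503.00485.

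[Mo] O. Mokhov, *Commuting ordinary differential operators of arbitrary genus and arbitrary rank with polynomial coefficients*, arXiv:1303.4263.

[O] V. Oganesyan, *Commuting differential operators of rank 2 with polynomial coefficients*, arXiv:1409.4058.

[TV] A. Treibich, J.-L. Verdier, *Solitons elliptiques*, The Grothendieck Festschrift III, Birkhäuser, 1990.
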